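\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Db}{\bar D}
\begin{document}

\title{Dimensional reduction of the monopole equations\\ to open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the Higgs field decouples from the Seiberg--Witten equations reduced from four to two dimensions. On a complete surface with area growth $O(r^4)$ it does so for every smooth solution, with no assumption on energy, decay or curvature. The exponent $4$ cannot be increased. At an isolated singularity in the plane, either the spinor is $o(1/r)$ or the solution approaches one explicit pole with non-zero Higgs field.
\end{abstract}

Duality in $N=2$ supersymmetric Yang--Mills theory \cite{SW} trades the instanton equations of Donaldson theory for the Abelian monopole equations \cite{W}, whose unknowns are a $U(1)$ potential $A$ and a Weyl spinor $M$. Olsen \cite{Olsen} reduced the corresponding topological field theory to a surface $X$. Two components of $A$ then become a complex Higgs field $\Phi=\varphi_0+i\varphi_1$, and he found that the reduced theory localizes on the solutions of
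\begin{equation}
F_{\mu\nu}=\epsilon_{\mu\nu}\overline M\sigma_1M,\qquad D_AM=0,\qquad
\overline M\sigma_\mu M=0,\qquad \Phi=0,
\label{olsen}
\end{equation}
the last condition being relaxed when $M=0$. The Higgs field thus decouples and only vortices remain. This conclusion rests on discarding total derivatives in the action.

One would like to know what survives when $X$ is open, as it is for the singular planar solutions mentioned in ref.~\cite{Olsen}. For closed $X$ the decoupling is an instance of Witten's argument for K\"ahler surfaces \cite{W}, which has been extended to Seifert manifolds \cite{MOY} and to several spinors \cite{Doan}. The closest result on an open manifold is due to Wang \cite{Wang}. He proved decoupling on $\mathbb C\times\Sigma$, with $\Sigma$ closed, for all monopoles of finite energy, reduced or not. Refs.~\cite{Sung,Bera} estimate the spinor on flat space or under curvature assumptions, and ref.~\cite{BN} treats the planar equations without the Higgs field. Explicit singular solutions appear in refs.~\cite{NS,AMN,Mosna}, but we know of no classification of their singularities.

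In this letter no condition at all is put on the behaviour of the fields at infinity or at a singular point. We show that eq.~(\ref{olsen}) is forced on every complete surface whose area grows at most like $r^4$, and that this exponent is optimal. We then determine the leading behaviour of the spinor at an isolated singularity.

\bigskip
Let us first write down the full reduced system. With $\nabla=\partial+iA$ and $A_0=\varphi_0$, the monopole equations for $x^0$-independent fields are, in the conventions of ref.~\cite{Olsen},
\begin{equation}
F_{ij}-\epsilon_{ijk}\partial_k\varphi_0=\epsilon_{ijk}\overline M\sigma_kM,
\qquad (\sigma_k\nabla_k+\varphi_0)M=0 .
\end{equation}
Now let the fields be independent of $x^1$ as well, and put $A_1=\varphi_1$. The surface $X$ is connected and oriented, with metric $g=\lambda^2|dz|^2$ in a local coordinate $z=x+iy=x^2+ix^3$. Take $\sigma_1={\rm diag}(1,-1)$, and let $\sigma_2,\sigma_3$ be the real and the imaginary off-diagonal Pauli matrix. Write
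\[
M=\lambda^{-1/2}(\alpha,\bar\beta)^T,\qquad
D=\nabla_x-i\nabla_y,\qquad \Db=\nabla_x+i\nabla_y .
\]
Here $\alpha$ and $\beta$ are coefficients of $dz^{1/2}$ with charges $+1$ and $-1$, and the factor $\lambda^{-1/2}$ removes the spin connection. The equations become
\begin{equation}
\Db\alpha=-\lambda\bar\Phi\bar\beta,\quad
\Db\beta=-\lambda\bar\Phi\bar\alpha,\quad
\Db\Phi=-2\bar\alpha\bar\beta,\quad
F_{xy}=\lambda(|\alpha|^2-|\beta|^2).
\label{red}
\end{equation}
By a solution we always mean a smooth solution of eq.~(\ref{red}). The phase of $\Phi$ can be rotated by the symmetry $\Phi\to e^{i\gamma}\Phi$, $(\alpha,\beta)\to e^{-i\gamma/2}(\alpha,\beta)$. The solutions with real $\Phi$ are therefore equivalent to those obtained from the three-dimensional monopole equations, which have $\varphi_0=0$.

Define the functions
\[
q=|\alpha\beta|/\lambda\le\tfrac12|M|^2,\qquad E=2q^2+|\Phi|^2|M|^2 .
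\]
We say that a solution \emph{decouples} if $E\equiv0$. In that case $\alpha$, $\beta$ and $\Phi$ are holomorphic, so there are two possibilities. Either $M\equiv0$ and $A$ is flat, or $\Phi\equiv0$, one of $\alpha,\beta$ vanishes identically, and eq.~(\ref{olsen}) holds.

The first three equations in (\ref{red}) give $\Db(\alpha\beta)=-\lambda^2\bar\Phi|M|^2$, and hence
\begin{equation}
\Delta\Phi=2|M|^2\Phi,\qquad \Db(\Phi\alpha\beta)=-\lambda^2E ,
\label{ids}
\end{equation}
where $\Delta=\lambda^{-2}(\partial_x^2+\partial_y^2)$.

\bigskip
Our main result is the following pair of statements. In them $V(r)$ is the area of the geodesic ball $B(r)$ around a fixed point.

\medskip\noindent
{\bf (I)} \emph{Let $X$ be complete. If
\begin{equation}
\int^\infty\Big(\frac{r}{V(r)}\Big)^{1/3}dr=\infty ,
\label{growth}
\end{equation}
and in particular if $V(r)=O(r^4)$, then every solution decouples. For solutions with real $\Phi$ it is enough that $\liminf_{r\to\infty}r^{-1}\log V(r)=0$.}

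\medskip\noindent
{\bf (II)} \emph{For every $\delta>0$ there is a complete surface with $V(r)=O(r^{4+\delta})$ that carries a solution with $E>0$ everywhere. There is also a complete surface with $V(r)=O(e^{\delta r})$ that carries such a solution with real $\Phi$.}

\medskip
To prove (I), consider the globally defined one-form $J=-\re(\Phi\alpha\beta\,dz)$. By eq.~(\ref{ids}),
\[
{\rm div}\,J=E,\qquad |J|=|\Phi|\,q .
\]
A divergence identity of this kind is also the starting point of ref.~\cite{Wang}. There the current is bounded by the square root of its divergence, and this is where finite energy enters. For the reduced equations we have instead a universal pointwise bound. The inequality between the arithmetic and geometric means gives
\[
E\ge 2q^2+|\Phi|^2q+|\Phi|^2q\ge 3\,(2|J|^4)^{1/3}.
\]
This allows the test function method of ref.~\cite{MP} to be used. For a Lipschitz function $\eta\ge0$ of compact support, partial integration and H\"older's inequality yield
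\[
\int\eta^4E\le4\int\eta^3|d\eta|\,|J|
\le\frac{4}{54^{1/4}}\Big(\int\eta^4E\Big)^{3/4}\Big(\int|d\eta|^4\Big)^{1/4}.
\]
So on any surface, complete or not,
\begin{equation}
\int_X\eta^4E\le5\int_X|d\eta|^4 .
\label{univ}
\end{equation}

Condition (\ref{growth}) is the standard volume test for the right hand side to be made arbitrarily small \cite{Troyanov}. Explicitly, put $p_j=(16^j/V(2^{j+1}))^{1/3}$, so that eq.~(\ref{growth}) implies $\sum p_j=\infty$. Let $p=p_{j_0}+\dots+p_{j_1}$. Take $\eta=1$ on $B(2^{j_0})$, and let it drop linearly by $p_j/p$ between the radii $2^j$ and $2^{j+1}$, for $j_0\le j\le j_1$. Then $\int|d\eta|^4\le p^{-3}$. Letting $j_1\to\infty$ shows that $E=0$ on $B(2^{j_0})$, and $j_0$ is arbitrary.

Suppose next that $\Phi$ is real, so that $|d\Phi|=2q\le|M|^2$. If $\Phi$ is constant, then $q=0$, and $|M|^2\Phi=0$ by eq.~(\ref{ids}), so $E=0$. If not, we may change the sign of $\Phi$ and choose $c>0$ so that $\Phi>c$ and $d\Phi\ne0$ at some point. Let $w=\Theta(\Phi)$, where $\Theta$ is smooth and convex, vanishes on $(-\infty,c]$, and has $0<\Theta'\le1$ on $(c,\infty)$. Then
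\[
\Delta w\ge2\Theta'|M|^2\Phi\ge2c\,|dw| .
\]
The function $G(r)=\int_{B(r)}\Delta w$ is thus positive for large $r$. A cut-off that falls linearly from $1$ to $0$ across $B(r+1)\setminus B(r)$ gives
\[
G(r)\le\int_{B(r+1)\setminus B(r)}|dw|\le\frac{G(r+1)-G(r)}{2c},
\]
so $G$ grows exponentially. On the other hand $|dw|^2\le2E$, and the first of these inequalities together with eq.~(\ref{univ}) gives $G(r)\le\sqrt{10}\,V(r+2)$. Hence $\liminf r^{-1}\log V(r)>0$, and (I) is proved.

The equation for $F$ was never used, so (I) remains true when a constant is added to $F$. On the plane, all solutions with $M\not\equiv0$ then obey the Bogomolny equations of the Abelian Higgs model. At the level of field equations this is the link with the model of ref.~\cite{ST} about which Olsen asked.

\bigskip
The examples needed for (II) come from a single scalar equation. Suppose that $\Db\Phi$ vanishes nowhere and that
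\begin{equation}
\Delta\Phi=2\lambda^{-1}|\Db\Phi|\,\Phi .
\label{scalar}
\end{equation}
Put, locally, $A=0$ and $\alpha=\beta=(-\frac12D\bar\Phi)^{1/2}$. Then $\Db(\alpha^2)=-2\lambda\bar\Phi|\alpha|^2$, so eq.~(\ref{red}) holds. The sign of the square root defines a flat line bundle with holonomy $\pm1$, and we obtain a global solution with $E>0$.

For instance, eq.~(\ref{scalar}) is solved by
\[
g=d\tau^2+\cosh^8(c\tau)\,dy^2,\qquad \Phi=c\tanh c\tau,
\]
with $\tau\in\mathbb R$ and $y$ periodic. Here $V(r)=O(e^{4cr})$ for any $c>0$, which gives the second half of (II).

For the first half $\Phi$ must be complex, and we treat the metric as an unknown. Let $h=e^{-\zeta}$, $\zeta=\xi+i\vartheta$, be a holomorphic function on a Riemann surface, without zeros or critical points. Let $u$ be a real function and $t>0$ a constant with $|h|^2+2tu>0$. Put
\[
\rho^2=|h|^2+2tu,\qquad \kappa=\rho^2/|h|^2,\qquad
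g_1=\kappa^{-1}d\xi^2+\kappa\,d\vartheta^2,\qquad \Phi=\rho\,e^{-i\vartheta}.
\]
Direct differentiation gives
\[
\bar\Phi\,(\kappa^{1/2}\partial_\xi+i\kappa^{-1/2}\partial_\vartheta)\Phi
=t\,(\kappa^{1/2}\partial_\xi+i\kappa^{-1/2}\partial_\vartheta)u .
\]
In an isothermal coordinate for $g_1$ this reads $\bar\Phi\Db\Phi=t\Db u$. Applying $D$, we find
\[
\bar\Phi\,\Delta_1\Phi=t\Delta_1u-t^2\rho^{-2}|du|_1^2 ,
\]
where the index refers to $g_1$. The right hand side is real. It follows that $\Phi$ solves eq.~(\ref{scalar}) for the metric
\begin{equation}
g=\Lambda^2g_1,\qquad
\Lambda=\frac{\Delta_1u-t\rho^{-2}|du|_1^2}{2\rho\,|du|_1},
\label{Lambda}
\end{equation}
provided that $du\ne0$ and the numerator is positive. For a constant $Q>0$, the substitution $(h,u)\to(Q^{-1}h,Q^{-2}u)$ leaves $g_1$ unchanged and multiplies $\Lambda$ by $Q$. We use this scaling to build a self-similar surface from one block $P$.

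Take a large integer $n$, and put $m=n-1$, $Q=\sqrt{n/8}$ and $\ell=\log Q$, with $\ell>11$. On the cylinder $z=x+iy\in\mathbb C/2\pi i\mathbb Z$ let
\[
h=\frac{e^{-z}}{1+e^{mz}},\qquad\text{so that}\qquad
\frac{d\zeta}{dz}=\frac{1+ne^{mz}}{1+e^{mz}} .
\]
The poles and the critical points of $h$ are simple, and lie on the circles $x=0$ and $x=-(\log n)/m$ respectively. For $x\le-1$ we have $|\xi-x|<0.2$, and for $x\ge2/n$ we have $|\xi-nx|<0.2$. In both regions $\re(d\zeta/dz)>0$, so $\zeta$ is a coordinate there. The period of $\vartheta$ is $2\pi$ in the first region and $2\pi n$ in the second. Let $P$ be the annulus between the circle $\xi=-3$ in the first region and the circle $\xi=\ell-3$ in the second, with the poles and critical points of $h$ removed.

We construct a bounded, strictly subharmonic function $u$ on $P$ in three steps. We use the smoothed maximum $\frac12(f_1+f_2+\Theta(f_1-f_2))$, where now $\Theta$ is smooth, convex, and equal to the absolute value outside a small interval. It is strictly subharmonic if $f_1$ and $f_2$ are.

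First, for small $\epsilon>0$, set
\begin{align*}
u_1&=\xi+\epsilon\xi^2,\\
u_2&=\tfrac32+2x+\epsilon\big(x^2+\log|1+e^{mz}|+\log|1+ne^{mz}|\big),\\
u_3&=\tfrac32+(4\xi-8)/n+\epsilon\xi^2 .
\end{align*}
Each is strictly subharmonic on $P$. The bounds on $\xi$ show that $u_1>u_2$ on $x=-2$ and $u_1<u_2$ on $x=-1$. They also show that $u_2>u_3$ on $x=2/n$ and $u_2<u_3$ on $x=6/n$. Smoothed maxima on $[-2,-1]$ and $[2/n,6/n]$ therefore join $u_1,u_2,u_3$ into one function $u$. For small $\epsilon$,
\[
u_3'(7)=\frac4n+14\epsilon<\frac8n(1-8\epsilon)=Q^{-2}u_1'(-4).
\]
We may thus change $u$ in $\xi\ge7$ to a function of $\xi$ with $u''>0$ and with $u'(\xi)=Q^{-2}u_1'(\xi-\ell)$ for $\xi\ge\ell-4$.

Second, note that $u_2\to-\infty$ at each puncture $z_0$. On a small disc around $z_0$, replace $u$ by its smoothed maximum with
\[
|\zeta-\zeta(z_0)|^2-T\quad\text{(critical point)},\qquad
U(\xi)-T\quad\text{(pole)},
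\]
where $U(\xi)=\int_{-\infty}^\xi\exp(-e^{-\sigma})\,d\sigma$. For large $T$ nothing changes near the rim of the disc, while near $z_0$ the new $u$ is the displayed function.

Third, $du\ne0$ near the boundary and near the punctures. A small perturbation supported elsewhere leaves $u$ with finitely many critical points, all non-degenerate. Finally we add a constant, so that the expressions for $u$ near the outer and inner boundary satisfy
\begin{equation}
u_{\rm out}(\xi)=Q^{-2}u_{\rm in}(\xi-\ell).
\label{match}
\end{equation}
This is possible because the derivatives of the two sides agree and $Q\ne1$.

We claim that for small $t$ the numerator in eq.~(\ref{Lambda}) is positive on all of $P$. On compact sets this is clear, since $g_1\to|d\zeta|^2$ smoothly as $t\to0$. Near a critical point of $h$, all the data are pulled back by the double cover $\omega=\zeta-\zeta(z_0)$ from smooth data on a disc, where $\Delta_1u\to4$ uniformly. Near a pole, $u$ depends only on $\xi\to-\infty$, and $U''=e^{-\xi}U'$ gives
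\[
\Lambda=\frac12+\frac{e^{\xi}(\kappa'-te^{2\xi}U')}{2\kappa}=\frac12+O(t)
\]
uniformly. This proves the claim.

Fix such a $t$ and remove the critical points of $u$ from $P$ as well. Near each of them, and near each critical point of $h$, the metric $g$ is comparable to $|d\omega|^2/|\omega|^2$ with $\omega=\zeta-\zeta(z_0)$. Near a pole it is comparable to $|d\zeta|^2$. So $(P,g)$ consists of a compact part and finitely many ends, each bi-Lipschitz to a flat half-cylinder.

For $k\ge1$ let $P_k$ be the $n^k$-fold cover of $P$ on which $y$ has period $2\pi n^k$, with the data $(Q^{-k}h,Q^{-2k}u)$. Let $P_0$ be $P$ with the half-cylinder $\xi\le-3$ attached to its inner boundary. There we continue $u$ as a function of $\xi$ with $u',u''>0$ and with $u'=U'$ for very negative $\xi$. This end behaves like one more pole, and we choose $t$ small enough for it too.

In terms of the rescaled $h$, the outer boundary of $P_k$ and the inner boundary of $P_{k+1}$ are both the circle $\xi=(k+1)\ell-3$, with $\vartheta$ of period $2\pi n^{k+1}$. Glue them by means of $\zeta$. By eq.~(\ref{match}) the data fit smoothly, and we obtain a surface $X$ with a solution of eq.~(\ref{scalar}).

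Lengths in $P_k$ are $Q^k$ times those in the cover of $P$. Hence the length of a path crossing $P_k$ is at least a constant times $Q^k$. Since the cylindrical ends are complete, so is $X$. From now on $C$ denotes varying constants. A ball of radius $r\ge1$ meets $P_k$ only if $Q^k\le Cr$, and the area of the intersection is at most $Cn^kQ^k(Q^k+r)$. Summing the geometric series,
\[
V(r)\le C\,r^{2+(\log n)/\ell}=C\,r^{4+(\log 8)/\ell}.
\]
As $n$ may be taken arbitrarily large, (II) follows.

\bigskip
It remains to discuss singular solutions. Let the metric be flat, with $\lambda=1$ and $z=re^{i\theta}$. Eq.~(\ref{scalar}) has the scale invariant solution
\begin{equation}
\Phi=\frac{e^{i\gamma}}{2r},\qquad
\alpha=\beta=\frac{e^{-i(\theta+\gamma)/2}}{2r},
\label{pole}
\end{equation}
whose connection is flat with holonomy $-1$. We call it the \emph{pole}. It does not obey eq.~(\ref{olsen}). Read in three dimensions it is a helical potential with an Aharonov--Bohm part, and a solution of this form was found by Mosna \cite{Mosna}. What we add is that no other singularity is as strong.

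\medskip\noindent
{\bf (III)} \emph{For any solution on a flat punctured disc, one of the following holds as $r\to0$, uniformly in $\theta$:}
\begin{itemize}
\item[(a)] $r|M|\to0$;
\item[(b)] \emph{$r|\alpha|\to\frac12$, $r|\beta|\to\frac12$ and $r\Phi\to\frac12e^{i\gamma}$ for some constant $\gamma$.}
\end{itemize}
\emph{Any solution on the whole punctured plane satisfies $|M|^2\le1/(2r^2)$, and equality at one point implies that it is gauge equivalent to the pole.}

\medskip
In case (a) there need be no gain of a power of $r$, as the Liouville vortex $\Phi=\beta=0$, $|\alpha|=1/(r\log(1/r))$ shows. Note also that $\Phi$ is allowed an essential singularity.

We begin with the bound. Let $\psi=(\alpha,\beta)$. From eq.~(\ref{red}) and $D\Db=\nabla^2\mp F_{xy}$ on fields of charge $\pm1$, we get $\nabla^2\psi=(|\Phi|^2+|M|^2)\psi$ and $|\Db\psi|=|\Phi||M|$. Therefore
\begin{equation}
\tfrac12\Delta|M|^2=\tfrac12|D\psi|^2+\tfrac32|\Db\psi|^2+|M|^4,\qquad
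\big|\nabla|M|\big|\le\tfrac12\big(|D\psi|+|\Db\psi|\big).
\label{weitz}
\end{equation}
These combine into a refined Kato inequality, of the type studied in ref.~\cite{CGH}. Wherever $f=|M|^{1/2}$ is positive,
\begin{equation}
\Delta f=\frac{\frac12\Delta|M|^2-\frac32\big|\nabla|M|\big|^2}{2f^3}
\ge\frac12f^5+\frac{(|D\psi|-3|\Db\psi|)^2}{16f^3}.
\label{kato}
\end{equation}
The same computation for the smooth function $f_\epsilon=(|M|^2+\epsilon)^{1/4}$ gives $\Delta f_\epsilon\ge f^8/(2f_\epsilon^3)$. Thus $f$ is subharmonic, and the integrations below are justified across the zeros of $M$ by letting $\epsilon\to0$.

On a disc $|z-z_0|<R$ the function $(6R^2)^{1/4}(R^2-|z-z_0|^2)^{-1/2}$ satisfies $\Delta f\le\frac12f^5$ and blows up at the rim. Comparison with it, as in refs.~\cite{Keller,Osserman}, gives $|M(z_0)|^2\le6/R^2$. Put $s=-\log r$ and $v=r^{1/2}f$. Then $v$ is bounded near the puncture, and eq.~(\ref{kato}) gives
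\begin{equation}
v_{ss}+v_s+v_{\theta\theta}\ge\tfrac12v^5-\tfrac14v .
\label{v}
\end{equation}

On the punctured plane $v$ is bounded on the whole cylinder. Evaluating eq.~(\ref{v}) at a maximum of $v-\epsilon\sqrt{1+s^2}$ and letting $\epsilon\to0$, we find $v^4\le\frac12$. This is the asserted bound.

If equality holds somewhere, then $v$ is constant by the strong maximum principle. Equality in eqs.~(\ref{weitz}) and (\ref{kato}) gives $|\nabla|M||=2|\Phi||M|$, that is, $|\Phi|=1/(2r)$. Now $\Delta\Phi=\Phi/r^2$ and $\Delta|\Phi|=|\Phi|/r^2$, so the phase of $\Phi$ is constant. Hence $2|\alpha\beta|=|\Db\Phi|=|M|^2$, and $|\alpha|=|\beta|$. In a local gauge with $\alpha=\beta$, the difference of the two Dirac equations gives $A=0$. We have arrived at eq.~(\ref{pole}).

For the alternative (a) or (b), introduce the rescaled fields $(a,b,\phi)=r(\alpha,\beta,\Phi)$, so that $v^4=|a|^2+|b|^2$. We write $\oint$ for the integral over $\theta$ and $\|\cdot\|$ for the $L^2$ norm on the circle. The first step is to show that a large Higgs field suppresses the spinor:

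\medskip\noindent
$(*)$ \emph{If $s_k\to\infty$ and $\|\phi(s_k+\sigma)\|\to\infty$ uniformly for $\sigma$ in bounded sets, then $\max_\theta v(s_k,\theta)\to0$.}

\medskip
Integrating the first relation in eq.~(\ref{weitz}) against a cut-off shows that $\int\!\oint|\phi|^2v^4\,ds\le C$ on every unit interval. So the function $\mu(s)=\min_\theta v$ has $\int_{|s-s_k|\le L}\mu\,ds\to0$ for each $L$. Since $v-\mu$ vanishes somewhere on each circle, Wirtinger's inequality gives
\[
\oint v_\theta^2\ge\tfrac14\oint(v-\mu)^2\ge\tfrac14\oint v^2-C\mu .
\]
Following Carleman's method, multiply eq.~(\ref{v}) by $2v$ and integrate over $\theta$. The constant $\frac14$ just cancels the linear term, and $I(s)=\oint v^2$ obeys
\[
I''+I'\ge(2\pi)^{-2}I^3-C\mu
\]
as a distribution. Test this against $\eta^3$, where $\eta=1$ for $|s-s_k|\le L$, $\eta=0$ for $|s-s_k|\ge2L$, and $|\eta'|+|\eta''|\le C/L$. Young's inequality gives
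\[
\int_{|s-s_k|\le L}I^3\,ds\le CL^{-1/2}+C\int_{|s-s_k|\le2L}\mu\,ds .
\]
Letting first $k$ and then $L$ tend to infinity, we get $\int_{|s-s_k|\le1}I\,ds\to0$. The mean value inequality for the subharmonic function $f^2$ now proves $(*)$.

In the gauge $A=A_\theta\,d\theta$, eq.~(\ref{red}) becomes the flow
\begin{align}
a_s&=-(1-i\nabla_\theta)a+e^{-i\theta}\bar\phi\,\bar b,&
b_s&=-(1-i\nabla_\theta)b+e^{-i\theta}\bar\phi\,\bar a,\nonumber\\
\phi_s&=-(1-i\partial_\theta)\phi+2e^{-i\theta}\bar a\,\bar b,&
\partial_sA_\theta&=|b|^2-|a|^2 .
\label{flow}
\end{align}
Decompose $\phi=\phi_++c(s)e^{-i\theta}+\phi_-$, where $\phi_+$ contains the modes $e^{ij\theta}$ with $j\ge0$ and $\phi_-$ those with $j\le-2$. Since $ab$ is bounded, eq.~(\ref{flow}) gives
\[
\|\phi_+\|'\le-\|\phi_+\|+C,\qquad |c'|\le C,\qquad \|\phi_-\|'\ge\|\phi_-\|-C .
\]
Thus $\|\phi_+\|$ is bounded, and $\|\phi_-\|$ either is bounded or tends to infinity. In the latter case $(*)$ gives (a).

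Assume then that $\|\phi_-\|$ is bounded. The function $\phi_\perp=\phi_++\phi_-$ satisfies a Cauchy--Riemann equation with bounded source. It is therefore uniformly bounded in $W^{1,p}$ on cylinders of unit length, for every $p<\infty$. Consider the following analogue of the Chern--Simons--Dirac functional \cite{KM}:
\[
{\cal L}=\re\oint\Big[\tfrac12\bar a(1-i\nabla_\theta)a+\tfrac12\bar b(1-i\nabla_\theta)b
+\tfrac14\bar\phi(1-i\partial_\theta)\phi-e^{i\theta}\phi\,ab\Big].
\]
From eq.~(\ref{flow}) we obtain the two identities
\begin{align}
{\cal L}'&=-\oint\Big[|a_s|^2+|b_s|^2+\tfrac12|\phi_s|^2+\tfrac12(|a|^2-|b|^2)^2\Big],
\label{diss}\\
{\cal L}&=-\tfrac14\,\partial_s\oint v^4
+\tfrac14\re\oint\bar\phi_\perp(1-i\partial_\theta)\phi_\perp .\nonumber
\end{align}
The possibly unbounded coefficient $c(s)$ has dropped out of the second, because $1-i\partial_\theta$ annihilates $e^{-i\theta}$. So the averages of ${\cal L}$ over unit intervals are bounded. As ${\cal L}$ decreases, it has a finite limit, and the right hand side of eq.~(\ref{diss}) is integrable up to $s=\infty$.

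Take any sequence $s_k\to\infty$. If $|c(s_k)|\to\infty$ along a subsequence, then $v\to0$ along it by $(*)$. Otherwise $a$, $b$, $\phi$ and the curvature are bounded on cylinders of fixed length around $s_k$. In the Coulomb gauge, elliptic regularity gives a subsequence of translates that converges smoothly to a solution on the whole cylinder. By eq.~(\ref{diss}), this limit is independent of $s$ and has $|a|=|b|$.

Suppose that $v\not\equiv0$ in the limit. Then $\phi\not\equiv0$ by the third equation in (\ref{flow}), and eq.~(\ref{ids}) gives
\[
-\phi_{\theta\theta}+2v^4\phi=\phi .
\]
The eigenvalues of $-\partial_\theta^2$ are $0,1,1,4,\dots$, and the potential $2v^4$ raises each of them strictly. So $\phi$ is a ground state, and after a constant rotation it is positive. The third equation in (\ref{flow}) now gives $v^4=2|ab|=(\phi^2+\phi_\theta^2)^{1/2}$, whence
\[
\phi_{\theta\theta}=\phi\,\big(2(\phi^2+\phi_\theta^2)^{1/2}-1\big).
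\]
At a maximum this implies $\phi\le\frac12$, and at a minimum $\phi\ge\frac12$. Thus $\phi\equiv\frac12$ and $|a|=|b|=\frac12$.

The continuous function $\max_\theta v^4$ therefore has $0$ and $\frac12$ as its only possible limit points, and must converge to one of them. The first gives (a). The second gives $|a|,|b|,|\phi|\to\frac12$ and $(\phi_s,\phi_\theta)\to0$.

Finally, in this last case we show that the phase $\chi$ of $\phi$ converges. It is single-valued for large $s$, and eq.~(\ref{ids}) gives ${\rm div}(|\Phi|^2\nabla\chi)=0$. The pair $Y=(\chi_s,\chi_\theta)$ therefore tends to zero and satisfies
\[
Y_s=HY+o(1)|Y|,\qquad H(Y_1,Y_2)=(-2Y_1-\partial_\theta Y_2,\ \partial_\theta Y_1).
\]
On pairs with $\oint Y_2=0$ the operator $H$ is self-adjoint, with eigenvalues $-2$ and $-1\pm\sqrt{1+j^2}$, $j\ne0$. All have modulus at least $\sqrt2-1$. Let $Y_\pm$ be the positive and negative spectral parts of $Y$, and put $Z=\|Y_-\|^2-\|Y_+\|^2$. For large $s$,
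\[
Z'\le-\tfrac12\|Y\|^2\le-\tfrac12Z .
\]
Since $Z\to0$, it follows that $\int_s^\infty\|Y\|^2\le2Z(s)\le Ce^{-s/2}$. Hence the mean of $\chi$ over the circle converges, while its oscillation tends to zero. This gives (b) and completes the proof of (III).

\bigskip
To conclude, the two-dimensional monopole equations of ref.~\cite{Olsen} need neither compactness nor finite action. Quartic area growth is enough to enforce them, and no larger power is. For the reduction from three dimensions the threshold is exponential growth instead. At a puncture they can fail, and whenever the spinor is not $o(1/r)$ the solution approaches the pole (\ref{pole}).

These results concern the equations on which the theory localizes; they do not establish its quantum equivalence with the reduced Donaldson--Witten theory. We have also not decided whether the integral condition (\ref{growth}) is optimal within the range between $r^4$ and $r^{4+\delta}$. Our examples of polynomial growth have infinitely many ends, and one may ask whether finite topology raises the threshold. It would further be of interest to count solutions with prescribed poles on a closed surface, since this could define a disorder operator in the reduced theory.

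\end{document}
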